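\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\title{Heads or Tails:\\An Elementary Proof of Best-of-Both-Worlds Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Freeman, Shah, and Vaish that, under additive valuations, some lottery over allocations of indivisible goods is envy-free ex-ante and envy-free up to one good ex-post. Its standard proof runs a continuous eating process and rounds the outcome with the Birkhoff--von Neumann theorem. We give a proof that needs neither. Run round-robin on $2^K$ copies of each good, and halve the outcome $K$ times by orienting a graph with even degrees. The resulting allocations are envy-free up to one good, and their average envy tends to zero as $K$ grows. The argument uses no matching, duality, or fixed-point theorem, and it gives both guarantees in their stochastic-dominance form. Combined with linear programming, it also computes an exact lottery with small support in polynomial time.
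\end{abstract}

\section{Introduction}

\emph{Why can a lottery be fair both before and after it is drawn?} Each requirement is easy to meet alone. Handing all the goods to a random agent leaves no envy in expectation. Letting the agents pick goods in turn, the \emph{round-robin} method, leaves only envy that disappears when a single good is set aside. Freeman, Shah, and Vaish~\cite{FSV20} proved that one lottery can do both: it can be ex-ante envy-free (EF) and ex-post envy-free up to one good (EF1).

They also showed that round-robin with a random order of the agents is not such a lottery, and they turned to fractional allocations. We show that round-robin is enough after all. Its envy is at most the value of one good \emph{however many copies of the goods there are}. So if we run it on many copies and cut the outcome into as many EF1 allocations, the envy per allocation is negligible. We are free to choose the number of copies, and when it is a power of two we only need to know how to cut an outcome in half.

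\subsection{Our Results}

Our main contribution is a short, self-contained proof of the guarantee in~\cite[Theorem~2]{FSV20}: every instance with additive valuations has a randomized allocation that is ex-ante EF and ex-post EF1 (Theorem~\ref{thm:main}). As in~\cite{FSV20}, both properties hold in the stronger sense of stochastic dominance (SD). The proof consists of one inequality, one halving lemma, and a limit in a finite-dimensional simplex. The same inequality supplies the ex-ante and the ex-post guarantee. Table~\ref{tab:compare} compares this with earlier proofs.

In Section~\ref{sec:poly} we recover the algorithmic part of the result from the same two lemmas. For $n$ agents and $m$ goods, an exact lottery over at most $mn+1$ allocations can be computed in polynomial time (Theorem~\ref{thm:poly}). Our claim of greater simplicity concerns Theorem~\ref{thm:main}. Our algorithm, like the polynomial-time algorithm of~\cite{FSV20}, uses linear programming, and it does not improve on the combinatorial algorithm of Aziz~\cite{Aziz20}.

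\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Proof & Source of fairness & Source of the lottery\\
\midrule
Freeman et al.~\cite{FSV20} & eating, restarted every round & Birkhoff--von Neumann, every round\\
Aziz~\cite{Aziz20} & eating, cut into unit intervals & Birkhoff--von Neumann\\
Hoefer et al.~\cite{HSV24} & eating & bihierarchy theorem~\cite{BCKM13}\\
Panchapakesan, Vaish~\cite{PV26} & subsidy theorem~\cite{BDN20} & LP duality, stationary distributions\\
This paper & round-robin & orienting an even graph, a limit\\
\bottomrule
\end{tabular}
\caption{Ingredients of the proofs that ex-ante EF and ex-post EF1 are compatible.}
\label{tab:compare}
\end{table}

\subsection{Related Work}

The closest earlier proof, and the simplest we know, is due to Aziz~\cite{Aziz20}; see also~\cite{AFSV24}. It runs the eating process of Bogomolnaia and Moulin~\cite{BM01} and represents each agent by one row for each unit of time. The resulting doubly stochastic matrix is decomposed by the Birkhoff--von Neumann theorem, which in turn is usually derived from Hall's theorem. That proof fixes an exactly envy-free matrix first, so it needs a decomposition theorem that handles arbitrary denominators. We postpone exactness to the last line, and a parity argument then suffices. Hoefer, Schmalhofer, and Varricchio~\cite{HSV24} round the eating outcome with a more general decomposition theorem. Panchapakesan and Vaish~\cite{PV26} deduce existence, for the given cardinal valuations, from fair division with subsidies.

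Our ingredients are classical. Lemma~\ref{lem:envy} is the usual analysis of round-robin~\cite{CKMP19}; it and the padding with dummy items also appear in~\cite{FSV20,Aziz20}. That picking from many copies approaches the eating outcome goes back to Kesten~\cite{Kes09}, and Che and Kojima~\cite{CK10} prove a large-market counterpart. We use neither result, but they explain why our construction is a discrete relative of Aziz's. Splitting an even graph along closed trails is an idea of Petersen~\cite{Pet91}. Gabow~\cite{Gab76} iterated it to color edges, and Alon~\cite{Alon03} combined it with inflating degrees to a power of two. Pruning the support after every branching step, as in Section~\ref{sec:poly}, comes from~\cite{FSV20}. What we add is the observation that halving preserves the order property of round-robin and that this already implies the theorem. We are not aware of an earlier proof along these lines.

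\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the set of agents and $M$ a set of $m\ge1$ goods.

\paragraph{Allocations.}
An \emph{allocation} is a partition $A=(A_1,\dots,A_n)$ of $M$ into possibly empty bundles. A \emph{randomized allocation}, or lottery, is a probability distribution over allocations. It has a property \emph{ex-post} if all allocations in its support have it.

\paragraph{Preferences.}
Agent $i$ has a valuation $v_i:M\to\mathbb{R}_{\ge0}$. Valuations extend additively to sets and multisets. A valuation $u:M\to\mathbb{R}_{\ge0}$ is \emph{consistent with} $v_i$ if $v_i(g)\ge v_i(g')$ implies $u(g)\ge u(g')$.

\subsection{Fairness Properties}

\begin{definition}[SD-Envy-Freeness (SD-EF)]
A lottery is \emph{ex-ante SD-EF} if $\E[u(A_i)]\ge\E[u(A_h)]$ for all $i,h\in N$ and all $u$ consistent with $v_i$.
\end{definition}

\begin{definition}[SD-Envy-Freeness up to One Good (SD-EF1)]
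An allocation $A$ is \emph{SD-EF1} if for all $i,h\in N$ with $A_h\neq\emptyset$, some $g\in A_h$ satisfies $u(A_i)\ge u(A_h\setminus\{g\})$ for all $u$ consistent with $v_i$.
\end{definition}

Requiring these inequalities only for $u=v_i$ gives ex-ante EF and EF1.

\section{Possibility: Ex-ante SD-EF + Ex-post SD-EF1}

Add fewer than $n$ dummy goods, worth zero under every valuation, so that the total number $m'$ of goods is a multiple of $n$. They are discarded at the end. Each agent $i$ ranks the goods by decreasing $v_i$, with the dummies last and other ties broken arbitrarily. Write $g\succeq_i g'$ if $g=g'$ or $i$ ranks $g$ above $g'$. This implies $u(g)\ge u(g')$ for every $u$ consistent with $v_i$.

\subsection{Recursive Halving}\label{sec:halving}

\begin{definition}[Table]
A \emph{$q$-table} is an array $T=(g_{i,t})$ of goods, with one row per agent and $qm'/n$ columns, in which every good appears exactly $q$ times and
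\begin{equation}\label{eq:order}
g_{i,s}\succeq_i g_{h,t}\qquad\text{for all } i,h\in N \text{ and all columns } s<t.
\end{equation}
We write $T_i$ for the multiset of goods in row $i$.
\end{definition}

Round-robin produces a $q$-table for every $q\ge1$. Lay out $q$ copies of each good. In round $t$, each agent $i$ in turn takes a copy of her highest-ranked available good, which we record as $g_{i,t}$. Condition~\eqref{eq:order} holds because anything taken in a later round was available to her.

\begin{lemma}\label{lem:envy}
In every table, $u(T_i)\ge u(T_h)-u(g_{h,1})$ for all $i,h\in N$ and all $u$ consistent with $v_i$.
\end{lemma}
\begin{proof}
If there are $L$ columns, then~\eqref{eq:order} gives
\[
u(T_i)\ \ge\ \sum_{t=1}^{L-1}u(g_{i,t})\ \ge\ \sum_{t=1}^{L-1}u(g_{h,t+1})\ =\ u(T_h)-u(g_{h,1}).\qedhere
\]
\end{proof}

\begin{lemma}[Halving]\label{lem:halve}
For every $2q$-table $T$ there are $q$-tables $T'$ and $T''$ such that $T_i=T'_i+T''_i$, as multisets, for every agent $i$.
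\end{lemma}
\begin{proof}
Form a multigraph on the goods with an edge $e_{i,t}$ joining $g_{i,2t-1}$ and $g_{i,2t}$, for each $i\in N$ and $1\le t\le qm'/n$. Every good has degree $2q$, counting loops twice. Since the degrees are even, a walk along unused edges can get stuck only where it began. Take such walks until all edges are used, and orient each edge as it is traversed. Every good is now the head of $q$ edges and the tail of $q$ edges.

Put the head of $e_{i,t}$ in position $(i,t)$ of $T'$, and its tail in position $(i,t)$ of $T''$. Entries stay in their rows, and column $t$ of each new array comes from columns $2t-1$ and $2t$ of $T$. Hence both arrays inherit~\eqref{eq:order}.
\end{proof}

\begin{example}
Take the rankings $a,b,c,d$ and $a,c,b,d$ from~\cite[Example~2]{FSV20}. Round-robin on two copies gives the table $T$ below. Its edges form one cycle, which we orient as $a\to b\to d\to c\to a$. The heads form $T'$ and the tails form $T''$:
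\[
T=\left[\begin{array}{cc|cc}a&b&b&d\\a&c&c&d\end{array}\right],\qquad
T'=\begin{bmatrix}b&d\\a&c\end{bmatrix},\qquad
T''=\begin{bmatrix}a&b\\c&d\end{bmatrix}.
\]
\end{example}

\begin{theorem}\label{thm:main}
Every instance with additive valuations has a randomized allocation that is ex-ante SD-EF and ex-post SD-EF1. In particular, it is ex-ante EF and ex-post EF1.
\end{theorem}
\begin{proof}
The rows of a $1$-table form an allocation, and it is SD-EF1 by Lemma~\ref{lem:envy}. (If $g_{h,1}$ is a dummy, then so is all of row $h$, and $h$'s bundle is empty.)

Let $T$ be the round-robin $2^K$-table. Halving it $K$ times gives a list of $2^K$ $1$-tables whose $i$-th rows add up to $T_i$, for every $i$. Let $p^K$ be the lottery that draws uniformly from this list. For all $i,h\in N$ and all $u$ consistent with $v_i$, Lemma~\ref{lem:envy} applied to $T$ gives
\[
\E_{A\sim p^K}\bigl[u(A_h)-u(A_i)\bigr]\ =\ \frac{u(T_h)-u(T_i)}{2^K}\ \le\ \frac{\max_g u(g)}{2^K}.
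\]
There are only finitely many $1$-tables, so a subsequence of $p^1,p^2,\dots$ converges to a lottery over $1$-tables. Passing to the limit in the display shows that this lottery is ex-ante SD-EF.
\end{proof}

\subsection{Computing an Exact Lottery in Polynomial Time}\label{sec:poly}

To turn the proof into an algorithm, we store tables compactly, keep only a few of them, and stop at a finite $K$. By~\eqref{eq:order} with $h=i$, every row is sorted by its owner's ranking. A table is therefore determined by the number of times each good occurs in each row, and we store these numbers in binary.

\begin{lemma}\label{lem:compact}
In this representation, computing the round-robin $2^K$-table and halving a $2q$-table with $2q\le2^K$ both take time polynomial in $n$, $m$, and $K$.
\end{lemma}
\begin{proof}
At the start of a round of round-robin, suppose that $r_g$ copies of $g$ remain and that $g$ is the best available good for $s_g$ agents. The next $\min_{g:s_g>0}\lfloor (r_g-1)/s_g\rfloor$ rounds are identical and exhaust no good, so we perform them at once. The round after them exhausts a good, and we perform it pick by pick. This happens at most $m'$ times.

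In Lemma~\ref{lem:halve}, a sorted row contributes fewer than $m'$ edges that are not loops. Prefix sums of its multiplicities locate these edges and count its loops at each good. A loop gives one copy of its good to each half. Deleting the loops keeps all degrees even, so fewer than $nm'$ edges need to be oriented.
\end{proof}

Let $U_i$ be the set of indicator functions of the sets $\{g'\in M: v_i(g')\ge v_i(g)\}$ for $g\in M$. The valuations consistent with $v_i$ are exactly the nonnegative combinations of members of $U_i$, so it suffices to check SD-EF on $U_i$. For a list $\mathcal L$ of tables, let $\mathrm{LP}(\mathcal L)$ be the following program in the variables $(p_T)_{T\in\mathcal L}$ and $\varepsilon$:
\[
\begin{aligned}
\text{minimize } \varepsilon \text{ subject to}\quad
&\sum_{T\in\mathcal L}p_T\bigl(u(T_h)-u(T_i)\bigr)\le\varepsilon\qquad (i,h\in N,\ u\in U_i),\\
&\sum_{T\in\mathcal L}p_T=1,\qquad p\ge0.
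\end{aligned}
\]
The constraints with $h=i$ force $\varepsilon\ge0$, so the minimum is attained at a vertex. We use one standard fact: if an explicitly given rational linear program has an optimal vertex, then one can be found in time polynomial in the program's encoding length~\cite{GLS88}.

\begin{algorithm}[ht]
\caption{Recursive halving with pruning}\label{alg:poly}
\begin{algorithmic}[1]
\State $d\gets mn+2$, and $K\gets$ the least integer with $2^K>(dm)^d$
\State $\mathcal L\gets$ the list containing only the round-robin $2^K$-table
\For{$k=1$ to $K$}
\State Replace every table in $\mathcal L$ by its two halves \Comment{Lemma~\ref{lem:halve}}
\State $(p,\varepsilon)\gets$ an optimal vertex of $\mathrm{LP}(\mathcal L)$
\State Delete from $\mathcal L$ every table $T$ with $p_T=0$
\EndFor
\State \Return the lottery $p$ over $\mathcal L$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:poly}
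Algorithm~\ref{alg:poly} runs in strongly polynomial time. It returns an ex-ante SD-EF and ex-post SD-EF1 lottery over at most $mn+1$ allocations.
\end{theorem}
\begin{proof}
Associate with each table the vector in $\mathbb{R}^{mn+1}$ consisting of its multiplicities of non-dummy goods, followed by a $1$. At a vertex of $\mathrm{LP}(\mathcal L)$, the vectors of the tables with $p_T>0$ are linearly independent, since otherwise we could move $p$ in both directions along a dependence and stay feasible. Thus at most $mn+1$ tables survive each iteration. As $K$ is polynomial in $n$ and $m$, Lemma~\ref{lem:compact} shows that the running time is too. The values $v_i(g)$ are used only in comparisons.

The final tables are $1$-tables, hence SD-EF1. The initial list has optimum at most $1$ by Lemma~\ref{lem:envy}. Giving weight $p_T/2$ to each half of $T$ halves the left side of every envy constraint, so each iteration at least halves the optimum. The final vertex therefore has $0\le\varepsilon\le2^{-K}$.

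The positive weights of this vertex, together with $\varepsilon$, solve a nonsingular integer system of order at most $d$, with coefficients at most $m$ in absolute value. By Cramer's rule, $\varepsilon$ is a fraction with denominator at most $d!\,m^d\le(dm)^d<2^K$. Hence $\varepsilon=0$, and the lottery is ex-ante SD-EF.
\end{proof}

\section{Discussion}

Section~\ref{sec:halving} has a direct reading for repeated allocation, one of the motivations in~\cite{FSV20}. If the same goods are handed out on each of $2^K$ days, then every day can be EF1 while the envy accumulated over all days is at most the value of one good.

Some step beyond halving is needed for exactness, because three agents who share one valuable good must each receive it with probability $1/3$. For existence, that step is one line of compactness. For computation, it costs us linear programming.

\medskip\noindent\textbf{Open Question:} \emph{Can recursive halving be made exact in polynomial time by a step as simple as Lemma~\ref{lem:halve}, without linear programming or a general matching algorithm?}

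\end{document}
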